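\documentclass[jmp,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\usepackage{amsthm,amsfonts}

\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\dtv{d_{\rm TV}}
\newcommand\norm[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Poisson statistics for beta ensembles at intermediate temperature and the Markov--Krein transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local statistics of Gaussian beta ensembles of size $N$ in the whole regime $\beta\to0$, $N\beta\to\infty$. They are Poisson in the bulk and at the edge, however slowly $\beta$ vanishes. This settles the case left open by Benaych-Georges and P\'ech\'e and proves the Gumbel law for the largest eigenvalue predicted by Allez and Dumaz. The main result is a total variation bound, uniform in $N$ and in the position of the window, which stays small for windows containing almost $1/\beta$ eigenvalues. The intensity of the Poisson process is $N$ times the inverse Markov--Krein transform of the Gaussian distribution. The convergence in the bulk is also proved for general potentials.
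\end{abstract}

\maketitle

\section{Introduction}

The beta ensemble with potential $\cV$ is the random vector $(\lambda_1,\dots,\lambda_N)\in\R^N$ with density proportional to
\begin{equation}\label{ensemble}
	\prod_{i<j}|\lambda_j-\lambda_i|^\beta\prod_{j=1}^N e^{-\cV(\lambda_j)}.
\end{equation}
The choice $\cV(x)=x^2/2$ gives the Gaussian beta ensemble. Throughout, $0<\beta\le 1$ and
\[
	\theta=\frac\beta2,\qquad c=N\theta,\qquad \Xi=\sum_{j=1}^N\delta_{\lambda_j},\qquad L_N=\frac1N\Xi .
\]
For fixed $\beta$, the local limits of $\Xi$ in the Gaussian case are the Sine$_\beta$ process in the bulk \cite{VV} and the Airy$_\beta$ process at the edge \cite{RRV}. When $\beta=\beta_N\to0$, one expects Poisson processes.

Poisson limits are known when $N\beta$ stays bounded. Benaych-Georges and P\'ech\'e \cite{BGP} treated the bulk of the Gaussian ensemble, and Nakano and Trinh \cite{NT18,NT20} gave another proof and an extension to general potentials. The edge was treated by Pakzad \cite{Pakzad} for $N\beta\to0$ and by Lambert \cite{Lambert} for convergent $N\beta$. Iterated limits are also understood: if $N\to\infty$ first and $\beta\to0$ afterwards, the Poisson limit is due to Allez and Dumaz in the bulk \cite{AD-sine}, and to Allez and Dumaz \cite{AD-TW} and Dumaz and Labb\'e \cite{DL} at the edge.

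Between these two cases lies the intermediate regime $1/N\ll\beta\ll1$. For the bulk in this regime, only a partial result was obtained in \cite{BGP}. For the edge, it was predicted in \cite{AD-TW}, on heuristic and numerical grounds, that the largest eigenvalue has Gumbel fluctuations. As far as we know, both problems have remained open. The difficulty is that the one-point function involves $\prod_j|x-\lambda_j|^\beta$. This product has to be evaluated up to a factor $1+o(1)$, and it is not expected to concentrate once $\beta\log N$ is large.

We rely on a result of Nakano, Trinh and Trinh \cite{NTT} on the case where $c$ is fixed. They use the Markov--Krein transform (MKT) to turn the nonlinear equation for the limit of $L_N$ into a linear equation for a single particle. In particular \cite[Theorem~1.1(i)]{NTT}, for every $c>0$ the limiting measure $\mu_c$ of the Gaussian ensemble satisfies
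\begin{equation}\label{MKR}
	\phi(z):=\Ex[(z-\xi)^{-c}]=\exp\Big(-c\int_\R\log(z-x)\,d\mu_c(x)\Big),\quad z\in\C_+,
\end{equation}
where $\xi$ is a standard Gaussian variable (see also \cite{BGCG,MP}). In other words, $\mu_c$ is the inverse MKT of the Gaussian distribution. We keep $N$ finite, take $c=N\beta/2$, and compare $L_N$ with $\mu_c$. It turns out that $\mu_c$ describes the ensemble down to the scale of single eigenvalues, even when $c$ is large.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Consider the Gaussian beta ensemble with $\beta\le1$ and $N\beta\ge2$, and let $\Pi$ be the Poisson process with intensity $N\mu_c$, where $c=N\beta/2$. Then for every interval $I\subset\R$, bounded or not,
\[
	\dtv(\Xi|_I,\Pi|_I)\le C(1+|\log\beta|)^C\sqrt{\beta\,(1+N\mu_c(I))}.
\]
Here $\dtv$ is the total variation distance between the laws of the two point processes.
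\end{theorem}

The bound is small as long as the expected number of points $N\mu_c(I)$ is less than $1/\beta$ by a power of $|\log\beta|$. In a statement which is uniform in $N$ and $I$, the order $1/\beta$ cannot be improved: for $N=\lceil2/\beta\rceil$ and $I=\R$, the number of points of $\Xi|_I$ is not random.

To describe the edge, we put
\begin{equation}\label{tauJ}
	\tau=\sqrt{4c-2},\qquad J(x)=\int_\tau^x\sqrt{t^2-\tau^2}\,dt\quad(x\ge\tau),\qquad
	\kappa_c=\frac{\sqrt{2\pi}}{\Gamma(c)}\Big(\frac{c-1/2}{e}\Big)^{c-1/2}.
\end{equation}
By Stirling's formula, $\kappa_c\to1$ as $c\to\infty$.

\begin{theorem}\label{thm:edge}
Consider the Gaussian beta ensemble with $\beta=\beta_N\to0$ and $N\beta\ge2$. Define $b_N>\tau$ and $a_N$ by
\[
	J(b_N)=\log\frac{\kappa_c}{\pi\beta},\qquad a_N=\sqrt{b_N^2-\tau^2}.
\]
Then for every $T\in\R$, the restriction of $\sum_j\delta_{a_N(\lambda_j-b_N)}$ to $(T,\infty)$ converges in total variation to the Poisson process with intensity $e^{-t}dt$ on $(T,\infty)$. In particular,
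\[
	\Prob\big(a_N(\max\nolimits_j\lambda_j-b_N)\le t\big)\to\exp(-e^{-t}),\quad t\in\R.
\]
\end{theorem}

In the bulk the method is not tied to the Gaussian weight. Let $V\colon\R\to\R$ be continuous with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Its equilibrium measure $\mu_V$ is the unique probability measure minimizing $\int V d\mu-\iint\log|x-y|\,d\mu(x)d\mu(y)$.

\begin{theorem}\label{thm:bulk}
Consider the ensemble \eqref{ensemble} with $\cV=\frac{N\beta}2V$, where $\beta\to0$ and $N\beta\to\infty$. Assume that in a neighborhood of a point $x_0$, the function $V$ is of class $C^2$ and $\mu_V$ has a continuous density, whose value $\varrho$ at $x_0$ is positive. Then on every bounded interval, $\sum_j\delta_{N\varrho(\lambda_j-x_0)}$ converges in total variation to the Poisson process with intensity one.
\end{theorem}

For $V(x)=x^2/2$ this is, after scaling, the case left open in \cite{BGP}. We do not treat the edge for general potentials.

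Let us explain the proof. The right hand side of \eqref{MKR}, with $L_N$ in place of $\mu_c$, is the random function
\[
	\Phi(z)=\prod_{j=1}^N(z-\lambda_j)^{-\theta}.
\]
The function $\phi$ solves a linear differential equation of second order, and $\Phi$ solves the same equation up to an error of relative size about $\sqrt\beta$ on the local scale. Along vertical lines the equation is stable, so that $\Phi/\phi$ is almost constant on regions lying above about $1/\beta$ eigenvalues. The constant is random and we never compute it. It cancels when one eigenvalue is moved between the window $I$ and a neighboring reservoir, and such moves are all we need.

Several ingredients have predecessors. The error in the differential equation is bounded through loop equations \cite{Johansson}, with a choice of test functions in the spirit of Bourgade, Mody and Pain \cite{BMP}. The conditional density of one eigenvalue given the others is also basic in \cite{BGP,NT20,Lambert}. Total variation bounds in terms of conditional intensities go back to Schuhmacher and Stucki \cite{SS}; we use a Hellinger version, derived from the Poincar\'e inequality for Poisson processes \cite{Wu}.

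Section~\ref{sect:mu} collects estimates on $\mu_c$ which are uniform in $c$. Section~\ref{sect:criterion} gives a criterion for Poisson approximation. Theorems~\ref{thm:main} and~\ref{thm:edge} are proved in Section~\ref{sect:G}, and Theorem~\ref{thm:bulk} in Section~\ref{sect:V}.

\section{The inverse MKT of the Gaussian distribution}\label{sect:mu}

In this section $c\ge1$, so that $\tau\ge\sqrt2$. We write $z=x+iy$, and $C$ denotes absolute constants.

\subsection{A Riccati equation}
Gaussian integration by parts in \eqref{MKR} gives
\begin{equation}\label{ODE}
	\phi''+z\phi'+c\phi=0.
\end{equation}
Moreover,
\[
	\phi(z)=\frac{e^{-i\pi c/2}}{\Gamma(c)}\int_0^\infty t^{c-1}e^{izt-t^2/2}dt=e^{-i\pi c/2}e^{-z^2/4}D_{-c}(-iz),
\]
with $D_{-c}$ the parabolic cylinder function. Thus $\phi$ is entire, and $\phi(x)\sim x^{-c}$ as $x\to+\infty$ \cite[\S12.9]{NIST}. By \eqref{ODE}, the function $e^{x^2/2}\im(\phi'\bar\phi)(x)$ is constant on $\R$. Its value at $0$ is $\sqrt{\pi/2}/\Gamma(c)$, by the duplication formula. Hence $\phi$ has no real zeros, and
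\[
	s(z):=-\frac{\phi'(z)}{\phi(z)}=c\int_\R\frac{d\mu_c(t)}{z-t}
\]
extends analytically from $\C_+$ across $\R$, with
\begin{equation}\label{sigma}
	\sigma(x):=-\im s(x)=\frac{\sqrt{\pi/2}}{\Gamma(c)}\,\frac{e^{-x^2/2}}{|\phi(x)|^2}>0 .
\end{equation}
The density of $N\mu_c$ is therefore the even function $\sigma/(\pi\theta)$. This formula for the density is well known \cite{AW,ABG,DS}.

Put
\[
	w(z)=s(z)-\frac z2,\qquad v(z)=-\im w(z)=|\im s(z)|+\frac y2,\qquad Q(z)=\frac{z^2-\tau^2}4 .
\]
Then \eqref{ODE} and \eqref{sigma} become
\begin{equation}\label{Riccati}
	s'=s^2-zs+c,\qquad w'=w^2-Q,\qquad w=\tfrac12(\log\sigma)'-i\sigma\ \text{ on }\R.
\end{equation}
We take $\sqrt Q=\frac12\sqrt{z-\tau}\sqrt{z+\tau}$ with principal roots, so that $\im\sqrt Q>0$ on $\C_+$. Since $|s'|\le|\im s|/y$, we have $|w^2-Q|=|w'|\le v/y$. Also $|w-\sqrt Q|\ge v$. It follows that
\begin{equation}\label{crude}
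	|w+\sqrt Q|\le 1/y\quad\text{on }\C_+.
\end{equation}

The following elementary fact will be used many times.

\begin{lemma}\label{lem:stability}
Assume that $D'=gD-R$ on a segment $\{x+iy:y_0\le y\le y_1\}$, where $D'=-i\partial_yD$, the functions $g,R$ are continuous, and $-\im g(x+iy)\ge k(y)\ge0$. Then
\[
	|D(x+iy_0)|\le|D(x+iy_1)|\,e^{-\int_{y_0}^{y_1}k}+\int_{y_0}^{y_1}|R(x+iy)|\,e^{-\int_{y_0}^yk}\,dy .
\]
\end{lemma}
\begin{proof}
We have $\partial_yD=igD-iR$ with $\re(ig)\ge k$. Solve this linear equation starting from $y_1$.
\end{proof}

\subsection{Bounds on the local scale}
To a point $x_0\in[0,\tau]$ we attach the quantities
\begin{equation}\label{scale}
	q=\max\big\{\sqrt{\tau(\tau-x_0)},\ \tau^{1/3}\big\},\qquad\ell=1/q.
\end{equation}
Note that $\ell\le1\le q$ and $q^2=\tau\max\{\tau-x_0,\ell\}$. For $K\ge100$, we define an interval, a rectangle and a sector by
\[
	B=[x_0-K\ell,x_0+K\ell],\qquad \cR=\{x\in B,\ 0\le y\le K\ell\},\qquad\Omega=\{y\ge K\ell,\ |x-x_0|\le y\}.
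\]
We extend $\log\sigma$ to the upper half-plane by
\[
	u(z)=\log\frac{\sqrt{\pi/2}}{\Gamma(c)}-2\log|\phi(z)|-\frac{x^2}2 .
\]
Then $\partial_xu=2\re w$ and $\partial_yu=2|\im s|\ge0$.

\begin{lemma}\label{lem:local}
There is an absolute constant $m_0>0$ such that the following hold.
\begin{itemize}
\item[\rm(i)] On $\Omega$, we have $|w|\le5v$ and $1/y\le v$.
\item[\rm(ii)] On $\cR$, we have $|w|\le CK^3q$.
\item[\rm(iii)] $\int_{x_0-10\ell}^{x_0}\sigma(x)\,dx\ge m_0$.
\item[\rm(iv)] If $x_0=\tau$ and $r\ge100\ell$, then $\log\sigma(\tau+r)\le u(\tau+r+ir)\le\log q+C-3qr$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z\in\Omega$. Then $\arg(z-\tau)\ge\pi/4$ and $\arg(z+\tau)\le3\pi/4$. Hence $\arg\sqrt Q\in[\pi/8,7\pi/8]$ and $\im\sqrt Q\ge|Q|^{1/2}/3$. From $|z-x_0|\le\sqrt2\,y\le\sqrt2\,|z\pm\tau|$ we get $|z+\tau|\ge\tau/3$ and $|z-\tau|\ge\max\{\tau-x_0,\ell\}/3$. Thus $|Q|^{1/2}\ge q/6\ge12/y$. Now \eqref{crude} gives $v\ge\frac14|Q|^{1/2}$ and $|w|\le\frac{13}{12}|Q|^{1/2}$, which imply both claims.

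(ii) On $\cR$ we have $4|Q|\le(\tau-x_0+2K\ell)(2\tau+2K\ell)\le CK^2q^2$. By \eqref{crude}, $|w|\le CKq$ on the top side of $\cR$. Apply Lemma~\ref{lem:stability} with $D=g=w$, $R=Q$ and $k=0$.

(iii) If $\tau\le20$, the interval lies in $[-10,20]$ and has length at least $1/2$. The claim then holds because \eqref{sigma} is positive and continuous in $(c,x)$.

Let $\tau>20$. The function $\psi=e^{z^2/4}\phi$ satisfies $\psi''=Q\psi$, and $(\arg\psi)'=\sigma$ on $\R$. On $[x_0-10\ell,x_0-\ell]$ we have $\tau-x\ge q^2/\tau$ and $\tau+x\ge\tau/2$, so that $-Q\ge q^2/8$. Choose $\alpha\in\R$ such that the real solution $\im(e^{-i\alpha}\psi)$ vanishes at $x_0-10\ell$. Since $\pi\sqrt8<9$, Sturm's comparison theorem gives a second zero in this interval. Between the two zeros, $\arg\psi$ increases by at least $\pi$.

(iv) The first inequality holds because $\partial_yu\ge0$. Let $f(r)=u(\tau+r+ir)$. By \eqref{crude},
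\[
	f'(r)=2\re\big((1+i)w\big)-r\le-2\re\big((1+i)\sqrt Q\big)-r+3/r .
\]
At the point $\tau+r+ir$, the number $(1+i)\sqrt Q$ has modulus at least $\sqrt{\tau r}$ and argument $\frac{3\pi}8+\frac12\arctan\frac r{2\tau+r}<\frac\pi2$. For $r\le\tau$ the cosine of this argument exceeds $1/5$, while for $r\ge\tau$ we have $r\ge\sqrt{\tau r}$. In both cases
\[
	f'(r)\le-\tfrac25\sqrt{\tau r}+3/r\le-3q,\quad r\ge100\ell,
\]
because $\tau\ell=q^2$. Finally, (ii) with $K=100$ gives $f(100\ell)\le\log q+C$.
\end{proof}

\subsection{Asymptotics of the density}

\begin{lemma}\label{lem:density}
{\rm(i)} If $0<\epsilon<1$ and $|x|\le(1-\epsilon)\tau$, then $|\sigma(x)-\frac12\sqrt{\tau^2-x^2}|\le1/(\epsilon\tau)$.

{\rm(ii)} If $x=\tau+r$ with $\tau r^3\ge1$, then
\[
	\Big|\log\sigma(x)-\log\Big(\frac{\kappa_c}2J'(x)e^{-J(x)}\Big)\Big|\le C(\tau r^3)^{-1/4}.
\]
\end{lemma}

\begin{proof}
(i) The function $D=w+\sqrt Q$ satisfies $D'=(w-\sqrt Q)D+(\sqrt Q)'$ and vanishes as $y\to\infty$. On the vertical half-line above $x$, we have $|Q|\ge(\im\sqrt Q)^2\ge-\re Q\ge(\epsilon\tau^2+y^2)/4$. Hence $|(\sqrt Q)'|=|z|/(4|Q|^{1/2})\le1/(2\sqrt\epsilon)$. Lemma~\ref{lem:stability} with $k=\sqrt\epsilon\,\tau/2$ gives $|D(x)|\le1/(\epsilon\tau)$.

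(ii) Put
\[
	\omega=\frac{Q'}{4Q}=\frac14\Big(\frac1{z-\tau}+\frac1{z+\tau}\Big),\qquad w_1=\omega-\sqrt Q,\qquad D=w-w_1.
\]
Then $D'=(w+w_1)D-(\omega'-\omega^2)$, and $D$ vanishes as $y\to\infty$. On the half-line above $x$ we have $|\omega'-\omega^2|\le r^{-2}$ and, since $\im\omega\le0$,
\[
	-\im(w+w_1)\ge\im\sqrt Q\ge\frac12\im\sqrt{z-\tau}\,\re\sqrt{z+\tau}\ge\frac y3\sqrt{\frac\tau{r+y}}=:k(y).
\]
Note that $\int_0^yk\ge\frac19\min\{y^2\sqrt{\tau/r},\,y^{3/2}\sqrt\tau\}$. Lemma~\ref{lem:stability} therefore yields
\[
	|D(\tau+r)|\le Cr^{-2}\big((r/\tau)^{1/4}+\tau^{-1/3}\big)\le C\tau^{-1/4}r^{-7/4}.
\]
By \eqref{Riccati} and $J'=2\sqrt Q$, the derivative of $\log(\sigma e^J/\sqrt Q)$ on $(\tau,\infty)$ equals $2\re D$. As $x\to\infty$ with $c$ fixed,
\[
	J(x)=\frac{x^2}2-\frac{\tau^2}4-\frac{\tau^2}2\log\frac{2x}\tau+o(1),\qquad\sigma(x)\sim\frac{\sqrt{\pi/2}}{\Gamma(c)}\,x^{2c}e^{-x^2/2},
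\]
so that $\sigma e^J/\sqrt Q\to\kappa_c$. The claim follows by integrating the bound on $D$ from $\tau+r$ to infinity.
\end{proof}

\section{A criterion for Poisson approximation}\label{sect:criterion}

Here we consider the ensemble \eqref{ensemble} with a general continuous potential. For $z=x+iy$, let
\[
	S(z)=\theta\sum_j\frac1{z-\lambda_j},\qquad\tilde S(z)=S(z)-\frac{\cV'(x)}2,\qquad U(z)=\beta\sum_j\log|z-\lambda_j|-\cV(x).
\]
In this section the numbers $x_0\in\R$, $\ell=1/q>0$, $\Lambda\ge K\ge1$ and $m_0,\varepsilon>0$ are arbitrary. We put $B=[x_0-K\ell,x_0+K\ell]$ and $\eta=\sqrt\theta\,\ell$, and we let $\sigma$ be any positive continuous function on $B$. Our assumptions are the following.
\begin{itemize}
\item[(H1)] We have $\sigma\le\Lambda q$ and $\int_B\sigma\ge m_0$. The potential is $C^1$ on $B$, and $|\cV'(a)-\cV'(b)|\le\Lambda q$ for $a,b\in B$.
\item[(H2)] There is an event $G$, symmetric in the $\lambda_j$, with $\Prob(G^c)\le\theta^{10}$, on which for all $a,b\in B$,
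\[
	|\tilde S(a+i\eta)|\le\Lambda q,\qquad\Big|\int_a^b\tilde S(x+i\eta)\,dx-\frac12\log\frac{\sigma(b)}{\sigma(a)}+i\int_a^b\sigma(x)\,dx\Big|\le\varepsilon .
\]
\item[(H3)] $\Ex[\Xi(B)^2]^{1/2}\le\Lambda/\theta$.
\end{itemize}
We set
\[
	\rho=\frac\sigma{\pi\theta},\qquad\gamma=\varepsilon+\Lambda^2\sqrt\theta\,\log\frac1\theta .
\]

\begin{proposition}\label{prop:criterion}
Assume {\rm(H1)--(H3)}. Let $I\subset B$ be an interval, let $n_I=\int_I\rho$, and let $\Pi_I$ be the Poisson process on $I$ with intensity $\rho$. Then
\[
	\dtv(\Xi|_I,\Pi_I)\le C\gamma\sqrt{1+n_I},
\]
where $C$ depends only on $m_0$.
\end{proposition}

For the rest of this section, constants may depend on $m_0$. We assume that $\gamma$ is smaller than a suitable constant, since otherwise there is nothing to prove. Then $\theta$ is small as well, and $\Lambda\le\theta^{-1/4}$. We first transfer (H2) to the real axis. Let $\cN$ be the random set of points of $B$ within distance $\theta^4\ell$ of an eigenvalue, and let $Z=U(x_0+i\eta)-\log\sigma(x_0)$.

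\begin{lemma}\label{lem:real}
Almost surely on $G$, the following hold.
\begin{itemize}
\item[\rm(i)] $|U(x+i\eta)-\log\sigma(x)-Z|\le C\gamma$ for $x\in B$.
\item[\rm(ii)] $|U(x)-\log\sigma(x)-Z|\le C\gamma$ for $x\in B\setminus\cN$, and $\int_\cN\rho\le\theta$.
\item[\rm(iii)] For any given interval $[a,b]\subset B$, we have $|\pi\theta\,\Xi([a,b])-\int_a^b\sigma|\le C\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the real part of (H2), because $\partial_xU=2\re\tilde S$.

For $x\in B\setminus\cN$, the numbers $t_j=\eta^2/(x-\lambda_j)^2$ are at most $\theta^{-7}$. Using $\log(1+t)\le(1+\log(1+t))\frac t{1+t}$, we get
\[
	0\le U(x+i\eta)-U(x)=\theta\sum_j\log(1+t_j)\le C\log(1/\theta)\,\eta\,|\im S(x+i\eta)|\le C\gamma .
\]
An eigenvalue within distance $\eta$ of $B$ contributes at least $\theta/5$ to the integral $\int_B|\im S(x+i\eta)|dx$, which is at most $2\Lambda^2$. So there are at most $10\Lambda^2/\theta$ such eigenvalues, and $\int_\cN\rho\le20\Lambda^3\theta^2\le\theta$. This proves (ii).

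For $\lambda\ne a,b$ we have
\[
	\int_a^b\frac{\eta\,dx}{(x-\lambda)^2+\eta^2}=\pi1_{[a,b]}(\lambda)+\arctan\frac\eta{a-\lambda}-\arctan\frac\eta{b-\lambda}.
\]
Sum over the eigenvalues and use $|\arctan t-\frac t{1+t^2}|\le C\frac{t^2}{1+t^2}$. We find that $\pi\theta\,\Xi([a,b])$ differs from $-\im\int_a^bS(x+i\eta)dx$ by at most
\[
	\eta\,|S(a+i\eta)-S(b+i\eta)|+C\eta\,\big(|\im S(a+i\eta)|+|\im S(b+i\eta)|\big)\le C\Lambda\sqrt\theta .
\]
Now (iii) follows from the imaginary part of (H2).
\end{proof}

Next we describe how to move one eigenvalue. For $\lambda'\in\R^{N-1}$, put
\[
	h(x;\lambda')=\beta\sum_{k=1}^{N-1}\log|x-\lambda_k'|-\cV(x).
\]
Let $\lambda^{(j)}$ be the vector of eigenvalues with $\lambda_j$ deleted, and let $h_j=h(\,\cdot\,;\lambda^{(j)})$. By \eqref{ensemble}, there is a measure $\mathfrak m$ on $\R^{N-1}$ such that, for nonnegative $f$ symmetric in its second argument,
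\begin{equation}\label{Campbell}
	\Ex\Big[\sum_jf(\lambda_j,\lambda^{(j)})\Big]=\iint f(x,\lambda')\,e^{h(x;\lambda')}\,dx\,\mathfrak m(d\lambda').
\end{equation}
For every $y>0$ we have $h_j(\lambda_j)\le U(\lambda_j+iy)-\beta\log y$. Hence, for real $x$,
\begin{equation}\label{move}
	h_j(\lambda_j)-h_j(x)\le U(\lambda_j+iy)-U(x)+\beta\log\frac{|x-\lambda_j|}y .
\end{equation}

\begin{proof}[Proof of Proposition~\rm\ref{prop:criterion}]
Since $\gamma^2\ge\theta$, we may assume that $\int_I\sigma\le m_0/2$. The reservoir $A=B\setminus I$ is then a union of at most two intervals, and $M:=\int_A\rho\ge m_0/(2\pi\theta)$. Lemma~\ref{lem:real}(iii), (H3) and the Cauchy--Schwarz inequality give
\begin{equation}\label{reservoir}
	|\Xi(A)/M-1|\le C\gamma\ \text{ on }G,\qquad\Ex[\Xi(B)1_{G^c}]\le\theta^3 .
\end{equation}
For finite measures we use the Hellinger distance, given by $H(\alpha,\alpha')^2=\int(\sqrt{d\alpha}-\sqrt{d\alpha'})^2$. It is a metric, and it does not increase when both measures are pushed forward by the same map.

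\emph{Step 1.} Let $\mathsf P$ be the law of $\Pi_I$, and let $F$ be the density of the law of $\Xi|_I$ with respect to $\mathsf P$. Define two measures on pairs $(x,\zeta)$, where $x\in I$ and $\zeta$ is a point configuration in $I$, by
\[
	\alpha_0(f)=\Ex\Big[\int_If(x,\Xi|_I)\rho(x)dx\Big],\qquad
	\alpha_1(f)=\Ex\Big[\sum_{\lambda_j\in I}f(\lambda_j,\Xi|_I-\delta_{\lambda_j})\Big].
\]
By the Mecke formula \cite[Theorem~4.1]{LP}, their densities with respect to $\rho(x)dx\,\mathsf P(d\zeta)$ are $F(\zeta)$ and $F(\zeta+\delta_x)$. The Poincar\'e inequality (\cite{Wu}, \cite[Theorem~18.7]{LP}) states that
\[
	{\rm Var}_{\mathsf P}(f)\le\iint\big(f(\zeta+\delta_x)-f(\zeta)\big)^2\rho(x)dx\,\mathsf P(d\zeta),\quad f\in L^2(\mathsf P).
\]
Taking $f=\sqrt F$, we obtain
\begin{equation}\label{Poincare}
	\dtv(\Xi|_I,\Pi_I)^2\le1-\Big(\int\sqrt F\,d\mathsf P\Big)^2={\rm Var}_{\mathsf P}(\sqrt F)\le H(\alpha_0,\alpha_1)^2 .
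\end{equation}

\emph{Step 2.} We insert a third measure
\[
	\alpha_2(f)=\Ex\Big[\frac{\Xi(A)}M\int_If(x,\Xi|_I)\rho(x)dx\Big].
\]
Since $(\sqrt t-1)^2\le\min\{(t-1)^2,1+t\}$, it follows from \eqref{reservoir} that
\[
	H(\alpha_0,\alpha_2)^2\le n_I\,\Ex\big[(\sqrt{\Xi(A)/M}-1)^2\big]\le C\gamma^2n_I .
\]

\emph{Step 3.} Put $g(x)=h(x;\lambda')-\log\rho(x)$, and consider the measure
\[
	d\nu=M^{-1}\rho(x)\rho(x')\,dx\,dx'\,\mathfrak m(d\lambda')\quad\text{on }I\times A\times\R^{N-1}.
\]
Deleting an eigenvalue in $A$ does not change $\Xi|_I$. By \eqref{Campbell}, the measures $\alpha_1$ and $\alpha_2$ are therefore the images of $e^{g(x)}d\nu$ and $e^{g(x')}d\nu$ under the map $(x,x',\lambda')\mapsto(x,\sum_k\delta_{\lambda_k'}|_I)$. We now use the inequality
\[
	(e^{a/2}-e^{b/2})^2\le e^a\min\{1,(a-b)_+^2\}+e^b\min\{1,(b-a)_+^2\},
\]
and then \eqref{Campbell} in the opposite direction. The result is
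\begin{equation}\label{H12}
	H(\alpha_1,\alpha_2)^2\le\frac1M\Ex\Big[\sum_{\lambda_j\in I}\int_A\Delta_j\rho+\sum_{\lambda_j\in A}\int_I\Delta_j\rho\Big],
\end{equation}
where
\[
	\Delta_j(x)=\min\Big\{1,\Big(h_j(\lambda_j)-h_j(x)-\log\frac{\sigma(\lambda_j)}{\sigma(x)}\Big)_+^2\Big\}.
\]
Only an upper bound on $h_j(\lambda_j)$ is needed here. Apply \eqref{move} with $y=\eta$, and note that $|x-\lambda_j|/\eta\le2K/\sqrt\theta$ for $x,\lambda_j\in B$. By Lemma~\ref{lem:real}, on $G$ we have $\Delta_j(x)\le C\gamma^2$ whenever $\lambda_j\in B$ and $x\in B\setminus\cN$. Thus, on $G$,
\[
	\int_A\Delta_j\rho\le C\gamma^2M+\theta,\qquad\int_I\Delta_j\rho\le C\gamma^2n_I+\theta .
\]
On $G^c$ we use $\Delta_j\le1$. Together with \eqref{reservoir}, this turns \eqref{H12} into
\[
	H(\alpha_1,\alpha_2)^2\le C\gamma^2\big(1+n_I+\Ex[\Xi(I)]\big).
\]

\emph{Step 4.} The total masses of $\alpha_0$ and $\alpha_1$ are $n_I$ and $\Ex[\Xi(I)]$. Hence $\Ex[\Xi(I)]\le2n_I+2H(\alpha_0,\alpha_1)^2$. Steps 2 and 3 now give
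\[
	H(\alpha_0,\alpha_1)^2\le C\gamma^2\big(1+n_I+H(\alpha_0,\alpha_1)^2\big).
\]
The last term is finite, so it can be absorbed when $\gamma$ is small. We conclude by \eqref{Poincare}.
\end{proof}

\section{Gaussian beta ensembles}\label{sect:G}

Let $\cV(x)=x^2/2$ and $c\ge1$. To prove Theorem~\ref{thm:main}, we may assume that $\theta$ is smaller than a suitable absolute constant. Put $K=20\log(1/\theta)$, let $p$ be the even integer in $[K,K+2)$, and let $\delta=\sqrt{p\theta}$. We write $\norm{\cdot}_p$ for the $L^p(\Prob)$ norm, and $X\prec Y$ if $X\le K^CY$ for an absolute constant $C$.

\subsection{The MKT of the empirical distribution}
Note that $S=-\Phi'/\Phi$. Put
\[
	R=\frac{\Phi''+z\Phi'+c\Phi}\Phi=S^2-zS+c-S',\qquad W=S-\frac z2,\qquad D=S-s=W-w.
\]
Thus $R$ is the relative error made by $\Phi$ in the linear equation \eqref{ODE}, and $D=-(\log(\Phi/\phi))'$. By \eqref{Riccati},
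\begin{equation}\label{Deq}
	D'=(W+w)D-R,\qquad-\im(W+w)\ge v .
\end{equation}
The last inequality holds for every configuration of eigenvalues. This is why no a priori rigidity estimate will be needed.

\begin{lemma}\label{lem:loop}
At every point $z=x+iy\in\C_+$,
\begin{equation}\label{loop-bound}
	\norm R_p\le3\delta\Big(\frac{\norm W_p}y+\frac{\norm W_p^{1/2}}{y^{3/2}}\Big)\le3\delta\Big(\frac{2\norm W_p}y+\frac1{y^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $P=R+\theta S'$, and write $\partial_j=\partial/\partial\lambda_j$. The density \eqref{ensemble} has integrable first derivatives for every $\beta>0$. So we may integrate by parts in each variable $\lambda_j$ against $F/(z-\lambda_j)$, where $F$ is smooth and bounded with bounded derivatives. Using
\[
	2\theta^2\sum_{j\ne k}\frac1{(z-\lambda_j)(\lambda_j-\lambda_k)}=S^2+\theta S',
\]
we obtain the loop equation
\[
	\Ex[PF]=-\theta\,\Ex\Big[\sum_j\frac{\partial_jF}{z-\lambda_j}\Big].
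\]
We have
\begin{equation}\label{dP}
	\partial_jP=\frac{2\theta W}{(z-\lambda_j)^2}+\frac{2\theta(1-\theta)}{(z-\lambda_j)^3},\qquad\theta\sum_j\frac1{|z-\lambda_j|^2}=\frac{|\im S|}y\le\frac{|W|}y .
\end{equation}
Take $F=P^{p/2-1}\bar P^{p/2}$. By H\"older's inequality,
\[
	\norm P_p^p\le2p\theta\,\Ex\Big[|P|^{p-2}\Big(\frac{|W|^2}{y^2}+\frac{|W|}{y^3}\Big)\Big]\le2\delta^2\norm P_p^{p-2}\Big(\frac{\norm W_p^2}{y^2}+\frac{\norm W_p}{y^3}\Big).
\]
Since $|P-R|=\theta|S'|\le\theta|W|/y$, the first inequality follows. The second one is the arithmetic-geometric mean inequality.
\end{proof}

Fix $x_0\in[0,\tau]$. Let $q,\ell,B,\cR,\Omega$ be as in Section~\ref{sect:mu}, and let $\eta=\sqrt\theta\,\ell$.

\begin{proposition}\label{prop:local-law}
We have $\norm{D(z)}_p\le66\delta/y$ on $\Omega$. Moreover, there is an event $G$ with $\Prob(G^c)\le\theta^{10}$ on which
\begin{equation}\label{good1}
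	|D(z)|\prec\sqrt{\theta q/y}\quad\text{for all }z\in\cR\text{ with }y\ge\eta,
\end{equation}
and, in the case $x_0=\tau$,
\begin{equation}\label{good2}
	\int_{K\ell}^\infty|D(\tau+r+ir)|^2dr\le q/9 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} The number $d_*=\sup_{z\in\Omega}y\norm{D(z)}_p$ is finite, since $|D|\le2c/y$. By \eqref{loop-bound} and Lemma~\ref{lem:local}(i),
\[
	\norm R_p\le3\delta(11+2d_*)\,v/y\quad\text{on }\Omega.
\]
The vertical half-line above a point of $\Omega$ lies in $\Omega$. Apply Lemma~\ref{lem:stability} to \eqref{Deq} with $k=v$ and $y_1\to\infty$, and take $L^p$ norms. Since $\int v\,e^{-\int v}\le1$, we get $d_*\le3\delta(11+2d_*)$. Hence $d_*\le66\delta$.

\emph{Step 2.} Fix $x\in B$ and let $d(y)=\norm{D(x+iy)}_p$, a continuous function of $y$. By Step 1, $d(K\ell)\prec\sqrt\theta\,q$. Let $y_*$ be the smallest number in $[\eta,K\ell]$ such that $d\le q$ on $[y_*,K\ell]$. On this interval, $\norm W_p\prec q$ by Lemma~\ref{lem:local}(ii), and so $\norm R_p\prec\sqrt{\theta q}\,y^{-3/2}$ by \eqref{loop-bound}. Lemma~\ref{lem:stability} with $k=0$ gives
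\begin{equation}\label{Lp}
	d(y)\prec\sqrt{\theta q/y}\le\theta^{1/4}q,\quad y_*\le y\le K\ell .
\end{equation}
In particular $d(y_*)<q/2$, which forces $y_*=\eta$.

\emph{Step 3.} Take a $\theta\ell$-net of $\cR\cap\{y\ge\eta\}$ with at most $CK^2\theta^{-2}$ points. At each of its points, the probability that $|D|>e\norm D_p$ is at most $e^{-p}\le\theta^{20}$. If $z$ is within distance $\theta\ell$ of a point $z'$ of the net, then
\begin{equation}\label{net}
	|S(z)-S(z')|\le2\theta\ell\,|\im S(z')|/\im z',
\end{equation}
and the same holds for $s$. When $|D(z')|\le e\norm{D(z')}_p$, the right hand sides are $\prec\theta/y\le\sqrt{\theta q/y}$. Thus \eqref{good1} follows from \eqref{Lp}, outside an event of probability at most $CK^2\theta^{18}$.

Finally, let $x_0=\tau$. By Step 1, the integral in \eqref{good2} has $L^{p/2}$ norm $\prec\theta q$. So \eqref{good2} fails with probability at most $(K^C\theta)^{p/2}\le\theta^{20}$.
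\end{proof}

\subsection{Poisson approximation}

\begin{proof}[Proof of Theorem~\rm\ref{thm:main}]
\emph{Step 1.} We check (H1)--(H3) for any $x_0\in[0,\tau]$, with $\sigma$ given by \eqref{sigma}, $\Lambda=K^C$ and $\varepsilon=K^C\sqrt\theta$.

Condition (H1) follows from Lemma~\ref{lem:local}(ii),(iii) and $\ell\le q$. Condition (H3) follows from $\theta\,\Xi(B)\le2K\ell\,|\im S(x_0+iK\ell)|$ and $\norm{W(x_0+iK\ell)}_p\prec q$.

On the line $y=\eta$ we have $\tilde S=w+D+i\eta/2$, which gives the first part of (H2). By \eqref{good1} and Cauchy's theorem, with a contour passing along the top side of $\cR$,
\[
	\Big|\int_a^bD(x+i\eta)\,dx\Big|\prec\sqrt\theta .
\]
By Lemma~\ref{lem:local}(ii) and Cauchy's theorem, $|\int_a^b(w(x+i\eta)-w(x))dx|\prec\eta q=\sqrt\theta$. Also $\eta|b-a|\prec\sqrt\theta$. The second part of (H2) now follows from the last identity in \eqref{Riccati}. Thus Lemma~\ref{lem:real} and Proposition~\ref{prop:criterion} apply, with $\gamma\prec\sqrt\theta$.

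\emph{Step 2.} Let $x_0=\tau$ and $x_1=\tau+K\ell$. We show that
\begin{equation}\label{tail}
	N\mu_c((x_1,\infty))\le\theta,\qquad\Prob(\max\nolimits_j\lambda_j>x_1)\le\theta .
\end{equation}
The first bound follows from Lemma~\ref{lem:local}(iv), since $e^{-K}=\theta^{20}$.

For the second one, we work on $G$. The gradient of $U-u$ has length $2|D|$, and $(U-u)(\tau+i\eta)\le Z$. By \eqref{good1}, $U-u\le Z+1$ at the corner $x_1+iK\ell$ of $\cR$. From this corner to the point $\tau+r+ir$, where $r\ge K\ell$, the function $U-u$ increases by at most $\sqrt{qr}\le qr$. This follows from \eqref{good2} and the Cauchy--Schwarz inequality. By Lemma~\ref{lem:local}(iv),
\[
	U(\tau+r+ir)\le Z+\log q+C-2qr,\quad r\ge K\ell .
\]
Suppose that $\lambda_j=\tau+r>x_1$. Use \eqref{move} with $y=r$, noting that $|x-\lambda_j|\le2r$ for $x\in B$. Lemma~\ref{lem:real}(ii) then gives
\[
	\int_Be^{h_j(x)-h_j(\lambda_j)}dx\ge\frac{e^{2qr}}{Cq}\int_{B\setminus\cN}\sigma\ge\frac{e^{qr}}{Cq}.
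\]
Let $f(t)=qe^{-q(t-x_1)}1_{\{t>x_1\}}$. This is a probability density, and $f(\tau+r)=qe^{K-qr}$ for $r>K\ell$. By \eqref{Campbell},
\[
	\frac{e^K}C\,\Prob\big(G\cap\{\max\nolimits_j\lambda_j>x_1\}\big)\le\Ex\Big[\sum_jf(\lambda_j)\int_Be^{h_j(x)-h_j(\lambda_j)}dx\Big]=\Ex[\Xi(B)]\prec\frac1\theta .
\]
This proves \eqref{tail}.

\emph{Step 3.} Let $I$ be an interval. We may assume that $\int_I\sigma<m_0$, since otherwise $\beta N\mu_c(I)\ge2m_0/\pi$ and the theorem is trivial. By reflection, we may also assume that $\sup I\ge0$. Take $x_0=\min\{\sup I,\tau\}$. Lemma~\ref{lem:local}(iii) shows that $\inf I\ge x_0-10\ell$. Hence either $I\subset B$, or $x_0=\tau$ and $I\setminus B\subset(x_1,\infty)$. In the latter case, replacing $I$ by $I\cap B$ changes the total variation distance by at most $2\theta$, by \eqref{tail}. The theorem follows from Proposition~\ref{prop:criterion} applied to $I\cap B$.
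\end{proof}

\begin{remark}
Since Theorem~\ref{thm:main} is uniform in $N$, we may let $N\to\infty$ with $\beta$ fixed. Use Lemma~\ref{lem:density}(i), the convergence theorem of \cite{VV}, and the lower semicontinuity of $\dtv$ under weak convergence. We find that on an interval of length $n$, the Sine$_\beta$ process, scaled to have intensity one, is within total variation distance $C(1+|\log\beta|)^C\sqrt{\beta(1+n)}$ of the Poisson process. This is a quantitative form of the main result of \cite{AD-sine}.
\end{remark}

\subsection{The largest eigenvalues}

\begin{proof}[Proof of Theorem~\rm\ref{thm:edge}]
Let $r_N=b_N-\tau$. The constant $\kappa_c$ is bounded away from $0$ and $\infty$ for $c\ge1$, so that $J(b_N)\to\infty$. Since $J(\tau+r)^2\le2\tau r^3+r^4$ and $\tau\ge1$, it follows that $\tau r_N^3\to\infty$. Consequently, $a_Nr_N\ge(\tau r_N^3)^{1/2}\to\infty$.

Write $x=b_N+t/a_N$. Locally uniformly in $t$, we then have $(x\pm\tau)/(b_N\pm\tau)\to1$. Hence $J'(x)/a_N\to1$ and $J(x)-J(b_N)\to t$. By Lemma~\ref{lem:density}(ii) and the choice of $b_N$,
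\[
	\frac{\sigma(x)}{\pi\theta}=(1+o(1))\,J'(x)\,e^{-(J(x)-J(b_N))},\quad\text{uniformly in }t>T.
\]
So in the variable $t$, the intensity of $\Pi$ converges pointwise to $e^{-t}$, and its integral over $(T,\infty)$ converges to $e^{-T}$. By Scheff\'e's lemma it converges in $L^1(T,\infty)$. This implies the convergence of the Poisson processes in total variation. It remains to apply Theorem~\ref{thm:main} with $I=(b_N+T/a_N,\infty)$.
\end{proof}

\section{Beta ensembles with general potentials}\label{sect:V}

We now prove Theorem~\ref{thm:bulk}. Here $\cV=cV$, $\theta\to0$ and $c\to\infty$. We keep $p$ and $\delta$ from Section~\ref{sect:G}, and constants may depend on $V$ and $x_0$.

We use one global result. In the regime $N\beta\to\infty$, the sequence $L_N$ satisfies a large deviation principle in the weak topology at speed $cN$, with a good rate function vanishing only at $\mu_V$ \cite{GZ,DLR}. Thus, for every weak neighborhood $\mathcal U$ of $\mu_V$, there is an $a>0$ such that for large $N$,
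\begin{equation}\label{LDP}
	\Prob(L_N\notin\mathcal U)\le e^{-acN}.
\end{equation}

We shall apply Proposition~\ref{prop:criterion} with $K=1$, $\ell=1/c$ and $\sigma\equiv\pi\varrho c$. Thus $B=[x_0-1/c,x_0+1/c]$, $\eta=\sqrt\theta/c$ and $\rho\equiv N\varrho$. The role of $w$ is played by the constant $w_0=-i\pi\varrho c$. For $z=x+iy$ with $x\in B$, we now set
\[
	W=\tilde S=S-\frac c2V'(x),\qquad D=W-w_0,\qquad R=W^2-w_0^2-S'.
\]
Along vertical lines, we have $D'=(W+w_0)D-R$ and $-\im(W+w_0)\ge\pi\varrho c$.

\begin{lemma}\label{lem:loop-V}
Uniformly for $x\in B$ and $0<y\le c^{-1/2}$,
\[
	\norm R_p\le o(c^2)+3\delta\Big(\frac{\norm W_p}y+\frac{\norm W_p^{1/2}}{y^{3/2}}\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ near $x_0$, whose support is compact and lies in a neighborhood where $V$ is $C^2$. For $z\in\C_+$ close to $x_0$, put
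\[
	X(\lambda)=\frac{\chi(\lambda)}{z-\lambda},\qquad Y(\lambda)=\frac{1-\chi(\lambda)}{z-\lambda}.
\]
Write $f[\lambda,\lambda']=(f(\lambda)-f(\lambda'))/(\lambda-\lambda')$, with the value $f'(\lambda)$ on the diagonal. For a probability measure $\nu$ with $m_\nu(z)=\int(z-\lambda)^{-1}d\nu(\lambda)$, we have
\begin{equation}\label{split}
	\iint X[\lambda,\lambda']\,d\nu\,d\nu-\int V'X\,d\nu=m_\nu(z)^2-V'(x)m_\nu(z)+T_z(\nu),
\end{equation}
where
\[
	T_z(\nu)=-\iint Y[\lambda,\lambda']\,d\nu\,d\nu-\int\frac{(\chi V')(\lambda)-V'(x)}{z-\lambda}\,d\nu(\lambda).
\]
Both integrands in $T_z$ are bounded, uniformly in $z$, because $\chi V'$ is Lipschitz. As $z\to x_0$, they converge to real bounded continuous functions. The convergence is uniform for the first one, and uniform outside every neighborhood of $x_0$ for the second one. Since $\mu_V$ has no atom at $x_0$, it follows that $T_z(\nu)$ tends to a real number $T_0$ as $(z,\nu)\to(x_0,\mu_V)$.

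For $\nu=\mu_V$, the left hand side of \eqref{split} vanishes, because the energy is stationary under the flows of the vector fields $\re X$ and $\im X$. Hence $(m_{\mu_V}(x_0+iy)-V'(x_0)/2)^2$ tends to the real number $V'(x_0)^2/4-T_0$ as $y\downarrow0$. Since $\im m_{\mu_V}(x_0+iy)\to-\pi\varrho\ne0$, this limit equals $-\pi^2\varrho^2$.

Let $P=R+\theta S'$. Integrating by parts against $X(\lambda_j)F$ and using \eqref{split} with $\nu=L_N$, we obtain
\[
	\Ex[(P+c^2\cT)F]=-\theta\,\Ex\Big[\sum_jX(\lambda_j)\partial_jF\Big],\qquad
	\cT=T_z(L_N)-\frac{V'(x)^2}4-\pi^2\varrho^2-\frac{1-\theta}c\int Y'dL_N .
\]
The variable $\cT$ is bounded, and it tends to zero as $(z,L_N,c)\to(x_0,\mu_V,\infty)$. Since $p\le20\log N+2$, the bound \eqref{LDP} shows that $\norm\cT_p\to0$, uniformly in the stated range of $z$.

The relations \eqref{dP} still hold, and $|X(\lambda)|\le1/|z-\lambda|$. With $F=P^{p/2-1}\bar P^{p/2}$ we therefore get
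\[
	\norm P_p^2\le c^2\norm\cT_p\norm P_p+2\delta^2\Big(\frac{\norm W_p^2}{y^2}+\frac{\norm W_p}{y^3}\Big).
\]
The lemma follows as before from $|P-R|\le\theta|W|/y$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:bulk}]
Fix $x\in B$; all estimates below are uniform in $x$. Let $d(y)=\norm{D(x+iy)}_p$, $k=\pi\varrho c$ and $y_1=c^{-1/2}$. The trivial bound $|S|\le c/y$ gives $d(y_1)\le Cc^{3/2}$.

For $1/c\le y\le y_1$, Lemma~\ref{lem:loop-V} gives $\norm R_p\le\epsilon_Nc^2+6\delta c\,d(y)$, for a positive sequence $\epsilon_N\to0$. Put
\[
	f(y)=\epsilon_Nc+c^{3/2}e^{-k(y_1-y)/2},\qquad d_*=\sup_{1/c\le y\le y_1}d(y)/f(y).
\]
Since $\int_y^{y_1}e^{-k(t-y)}f(t)dt\le2f(y)/k$, Lemma~\ref{lem:stability} yields $d_*\le C+C\delta d_*$. Hence $d_*\le C$, and $d(1/c)=o(c)$.

For $\eta\le y\le1/c$, we argue as in Step 2 of the proof of Proposition~\ref{prop:local-law}. As long as $d\le c$ on $[y,1/c]$, we have $\norm{R(x+it)}_p\le o(c^2)+C\delta\sqrt c\,t^{-3/2}$ on this interval. Therefore
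\[
	d(y)\le o(c)+C\delta\theta^{-1/4}c=o(c).
\]
By continuity, this bound holds down to $y=\eta$.

Now apply Markov's inequality on a $\theta\ell$-net of $B+i\eta$, and use \eqref{net} between the points of the net. We obtain an event $G$ with $\Prob(G^c)\le\theta^{10}$ on which
\[
	\sup_{x\in B}|\tilde S(x+i\eta)+i\pi\varrho c|\le o(c),
\]
where the right hand side is not random. This gives (H2) with a constant $\Lambda$ and with $\varepsilon\to0$. Condition (H1) holds with $m_0=2\pi\varrho$. Condition (H3) follows from $\theta\,\Xi(B)\le(2/c)|\im S(x_0+i/c)|$ and $d(1/c)=o(c)$. Thus $\gamma\to0$.

For fixed $T>0$, the interval $I=\{x:N\varrho|x-x_0|\le T\}$ has $n_I=2T$. It is contained in $B$ for large $N$, because $N/c\to\infty$. Proposition~\ref{prop:criterion} now gives $\dtv(\Xi|_I,\Pi_I)\to0$, which is the assertion of the theorem.
\end{proof}

\end{document}
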